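# Lifetime of disorder in order: The polaron–disorder mapping at finite boson mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity in a Bose–Einstein condensate (BEC) of infinitely heavy atoms reproduces the disorder-averaged dynamics of the Edwards model. We extend this mapping to a finite mass ratio $m_B/m_I$ and determine how long it survives, for an ideal BEC and repulsive impurity–boson interactions. All bounds are nonperturbative in the coupling and hold in the thermodynamic limit. For smooth interactions in any dimension, the error of the mapping at time $t$ is at most of order $(t^3m_I/m_B)^{1/2}$. For the one-dimensional contact interaction we find the lifetime up to logarithms. After a short time average, the mapping is asymptotically exact for all bounded impurity observables until the time $(m_B/m_I)^{1/2+o(1)}$, and it fails completely on that scale. We also prove that in one dimension the impurity delocalizes at every finite mass ratio, with a power-law lower bound on its spreading.

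## I. Introduction

A quantum particle among static random scatterers can be localized by interference [1]. The scatterers may be atoms of a second species [2], and a quantum superposition of their configurations then performs the disorder average [3,4]. Rose and Schmidt [5] showed that a Bose polaron does exactly this: for $m_B/m_I=\infty$, the impurity follows the averaged dynamics of the Edwards model. They noted that a finite boson mass limits the correspondence to a time $\tau_\phi$ that diverges with the mass ratio, but did not estimate this time or the error.

Mobile scatterers have been studied from several directions. Dephasing by classically moving heavy atoms was treated in Ref. [6]. Localization in heavy–light lattice models has been proposed [7] and proven in an asymptotic sense in related translation-invariant models [8], while numerical work indicates that it is transient [9,10]. Recently, a localized fraction of $^6$Li was observed in a thermal $^{53}$Cr gas, and a coherence length proportional to the square root of the mass ratio was estimated from the thermal motion [11]. Rigorous heavy–light asymptotics in the continuum are known for a fixed number of heavy particles, under a weak-coupling condition that tightens as this number grows [12]. To our knowledge, no controlled result covers a condensate of finite density, whose atoms start at rest and move only because the impurity pushes them.

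In this article we treat that problem. We first bound the error of the mapping in any dimension. We then show that the recoil of the bath releases the impurity on the time scale $\sqrt{m_B/m_I}$. Finally, for the one-dimensional model studied in Ref. [5], we show that the mapping holds almost until that time, which fixes the exponent of $\tau_\phi$.

## II. The mapping at finite mass

We set $\hbar=2m_I=1$, fix a unit of length, and write $\epsilon=\sqrt{m_I/m_B}\le1$. The impurity has position $x$, and $N=n\Omega$ bosons have positions $Y=(y_1,\dots,y_N)$ in a periodic cube of volume $\Omega$. The polaron Hamiltonian of Ref. [5] is

$$H_\epsilon=h(Y)-\epsilon^2\sum_i\nabla_i^2,\qquad h(Y)=-\nabla_x^2+V,\qquad V=\sum_iv(x-y_i),\tag{1}$$

where $h(Y)$ is the Edwards Hamiltonian. We consider two kinds of interaction $v\ge0$. A *smooth* interaction decays, together with its derivatives, like an integrable power of the distance or faster, and is summed over periodic images. The *contact* interaction is $v=g\delta$ with $g>0$ in dimension $d=1$.

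With the measure $dx\,dY/\Omega^N$, the initial state $|\psi\rangle\otimes|\mathrm{BEC}\rangle$ is simply $\Psi(x,Y)=\psi(x)$. We take $\psi$ normalized, compactly supported and of finite kinetic energy. Let $\Psi_\epsilon(t)$ be the evolved state and $\rho_\epsilon(t)$ the reduced density matrix of the impurity. The mapping of Ref. [5] states that $\rho_0(t)$ is the disorder-averaged state of the Edwards model. The trace norm $\|\rho_\epsilon-\rho_0\|_1$ is thus the largest error of the mapping over impurity observables with $\|O\|\le1$.

Throughout we use energy conservation,

$$\|\nabla_x\Psi_\epsilon\|^2+\epsilon^2\mathcal P_\epsilon^2+\langle V\rangle=E\equiv\|\nabla\psi\|^2+n\!\int\! v,\qquad \mathcal P_\epsilon^2=\sum_i\|\nabla_i\Psi_\epsilon\|^2 .\tag{2}$$

Each term on the left is nonnegative, and $E$ does not grow with the volume.

**Result 1.** *Let $v$ be smooth, and let $B$ bound the norm of the Hessian of the periodized potential. In any dimension and for all $N$, $\Omega$ and $t\ge0$,*

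$$\|\rho_\epsilon(t)-\rho_0(t)\|_1\le4\epsilon\sqrt{BE\,t^3/3}.\tag{3}$$

To prove this, note that $0\le v(x+z)\le v(x)+z\cdot\nabla v(x)+B|z|^2/2$ for all $z$, so $|\nabla v|^2\le2Bv$. Differentiating the Schrödinger equation gives

$$i\partial_t\nabla_i\Psi_\epsilon=H_\epsilon\nabla_i\Psi_\epsilon+(\nabla_iV)\Psi_\epsilon,\qquad\nabla_i\Psi_\epsilon(0)=0 .$$

Duhamel's formula, Minkowski's inequality and Eq. (2) yield

$$\mathcal P_\epsilon(t)\le\int_0^t\Big\langle\sum_i|\nabla v(x-y_i)|^2\Big\rangle_s^{1/2}ds\le t\sqrt{2BE},$$

and this includes the case $\epsilon=0$. The overlap $z(t)=\langle\Psi_0(t)|\Psi_\epsilon(t)\rangle$ obeys $\dot z=-i\epsilon^2\sum_i\langle\nabla_i\Psi_0|\nabla_i\Psi_\epsilon\rangle$. Hence $|1-z|\le\frac23\epsilon^2BEt^3$. The two pure states are at trace distance $2\sqrt{1-|z|^2}\le2\sqrt{2|1-z|}$, and tracing out the bosons cannot increase this distance. This gives Eq. (3).

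The mapping therefore holds for $t\ll(m_B/m_I)^{1/3}$, whether or not the Edwards model localizes.

## III. Breakdown of the mapping

Equation (2) allows boson speeds of order $\epsilon$. This suggests that the bosons which confine the impurity are expelled in a time of order $1/\epsilon$. To make the idea precise, we consider the time-averaged probability of finding the impurity within a distance $r$ of the origin,

$$P_\epsilon(r,T)=\frac1T\int_0^T\mathrm{Tr}\big[\rho_\epsilon(t)\,1_{|x|\le r}\big]\,dt .$$

We assume that $v$ is the contact interaction, or that it is smooth and radial with

$$0\le-x\cdot\nabla v(x)\le\kappa\,v(x)\tag{4}$$

for some $\kappa$. An example for $d\le3$ is the soft-core potential $v_0/(1+|x|^6)$.

**Result 2.** *Let $0<\epsilon\le1$, $r\ge1$ and $L=(\epsilon T)^{2/(d+2)}$. If the side of the box exceeds $8L$, then*

$$P_\epsilon(r,T)\le C\,r\,\big(L^{-2}+\epsilon^2L^{d-2}\big)^{1/6},\tag{5}$$

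*where $C$ depends only on $d$, $n$, $E$ and $\kappa$, with $\kappa=2$ in the contact case.*

The proof is in Appendix A. It uses a virial estimate of the type introduced by Morawetz and Lavine [13,14], truncated so that it stays finite in an infinite condensate.

In one dimension, Eq. (5) gives

$$P_\epsilon(r,T)\le C\,r\left[(\epsilon T)^{-2/9}+\epsilon^{1/3}(\epsilon T)^{-1/9}\right].\tag{6}$$

The right-hand side vanishes as $T\to\infty$ for every $\epsilon>0$. Thus *no fraction of the impurity remains localized in an infinite one-dimensional system at any finite mass ratio $m_B/m_I\geq1$*, however strong the repulsion. Choosing $r$ so that the bound equals $1/2$ shows that the root-mean-square radius of the time-averaged cloud eventually grows at least as $T^{1/9}$.

## IV. Lifetime of the mapping in one dimension

Results 1 and 2 involve different powers of the mass ratio, $1/3$ and $1/2$. We now show that $1/2$ is the correct one for the contact interaction, where $h(Y)$ is the random Kronig–Penney model (RKPM).

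Set $\lambda=\ln(1/\epsilon)$. We average over a window $\Delta=\lambda^{17}$, which is asymptotically shorter than any positive power of the mass ratio. The largest error up to time $T$ is

$$\mathcal D_\epsilon(T)=\limsup_{\Omega\to\infty}\ \sup_{0\le t\le T}\Big\|\frac1\Delta\int_t^{t+\Delta}[\rho_\epsilon(s)-\rho_0(s)]\,ds\Big\|_1 .$$

It lies between $0$ and $2$, and the value $2$ corresponds to perfectly distinguishable states.

**Result 3.** *For the contact interaction, with any $g>0$, $n>0$ and $\psi$,*

$$\lim_{\epsilon\to0}\mathcal D_\epsilon\big(\epsilon^{-1}\lambda^{-33}\big)=0,\qquad\lim_{\epsilon\to0}\mathcal D_\epsilon\big(\epsilon^{-1}\lambda^{10}\big)=2 .\tag{7}$$

If $\tau_\phi$ is the time at which $\mathcal D_\epsilon$ crosses any fixed threshold between $0$ and $2$, it follows that

$$\tau_\phi=(m_B/m_I)^{1/2+o(1)}.\tag{8}$$

Replacing $\psi$ by $\psi'$ changes each density matrix by at most $2\|\psi-\psi'\|$ at all times. Equation (7) therefore extends to every square-integrable wavepacket, including the Gaussian of Ref. [5].

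The proof uses localized orbitals that follow the bosons, as in Born–Oppenheimer theory. The obstacle is that moving scatterers bring distant localized states into resonance, as is known from driven Anderson insulators [15,16]. We switch off each orbital continuously as $Y$ approaches such a resonance, and show that little weight is lost.

### A. Localized modes

Let $I(Y)$ be the interval from the $\nu$th boson on the left of the origin to the $\nu$th boson on its right. Let $\phi_a(x;Y)$ be the normalized real eigenfunctions of $h(Y)$ with hard walls at the ends of $I$, extended by zero, and let $E_a(Y)$ be their energies. We fix a momentum cutoff $K>1$. Constants $C$ may now depend on $g$, $n$, $\psi$ and $K$, but not on $\nu$, $\epsilon$ or $\Omega$.

In Appendix B we construct, for large $\nu$ and sufficiently large $\Omega$, permutation-symmetric cutoffs $0\le\chi_a(Y)\le1$. The modes $\Phi_a=\chi_a\phi_a$ have three properties.

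**(i)** Wherever $\chi_a\ne0$, we have $a\le C\nu$, $|I|\le6\nu/n$, $E_a\le C$, and

$$|\phi_a'|_{\partial I}\le C\nu^{1/2}e^{-2\sqrt\nu},\qquad\min_{b\ne a}|E_a-E_b|\ge\frac{1}{C\nu^{6}},\qquad|\partial_iE_a|\le C\nu^5 .$$

**(ii)** The map $Y\mapsto\Phi_a\in L^2(dx)$ is Lipschitz, with $\|\partial_i\Phi_a\|\le C\nu^{14}$. It depends only on the $2\nu$ bosons in the closed interval $I$.

**(iii)** The operator $Q=\sum_a|\Phi_a\rangle\langle\Phi_a|$ satisfies $0\le Q\le1$ and

$$\limsup_{\nu\to\infty}\lim_{\Omega\to\infty}\langle1-Q\rangle_{t=0}\le C_0/K^2,$$

where $C_0$ does not depend on $K$.

### B. Approximate conservation laws

Consider $A=f(Y)|\Phi_a\rangle\langle\Phi_b|$. We assume that $f$ depends on the same $2\nu$ bosons and, where $\chi_a\chi_b\neq0$, is locally Lipschitz with $|f|\le F$ and $|\partial_if|\le F\nu^{14}$. Under the evolution generated by $H_{\epsilon'}$, for any $0\le\epsilon'\le1$, we claim that

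$$\Big|\frac d{dt}\langle A\rangle-\big\langle i(E_a-E_b)A\big\rangle\Big|\le CF\big(\epsilon'\nu^{15}+\nu e^{-2\sqrt\nu}\big).\tag{9}$$

By (i) and (ii), $A$ and $A^\dagger$ preserve the domain of the quadratic form $q$ of $H_{\epsilon'}$. Hence $d\langle A\rangle/dt=i[q(\Psi,A\Psi)-q(A^\dagger\Psi,\Psi)]$. The boson kinetic energy contributes

$$i\epsilon'^2\sum_i\big[\langle\partial_i\Psi|(\partial_iA)\Psi\rangle-\langle\Psi|(\partial_iA)\partial_i\Psi\rangle\big].$$

By Cauchy–Schwarz and Eq. (2), its modulus is at most

$$2\epsilon'\sqrt E\,\sup_Y\Big(\sum_i\|\partial_iA\|^2\Big)^{1/2}\le CF\epsilon'\nu^{15}.$$

For the form $q_Y$ of $h(Y)$, integration by parts gives $q_Y(u,\phi_a)=E_a\langle u|\phi_a\rangle+[\bar u\phi_a']_{\partial I}$. The first term produces $i(E_a-E_b)A$. The boundary term is bounded using (i), the inequality $\sup_x|u|^2\le C(\|u\|^2+\|u'\|^2)$, and Eq. (2). This proves Eq. (9).

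### C. Validity up to the lifetime

We choose $\nu=\lceil\lambda^2\rceil$, so that $e^{-2\sqrt\nu}\le\epsilon^2$. The same modes are used for both evolutions, $\epsilon'=\epsilon$ and $\epsilon'=0$.

For an impurity observable with $\|O\|\le1$, let $O_{ab}=\langle\Phi_a|O|\Phi_b\rangle$ and

$$D=\sum_aO_{aa}|\Phi_a\rangle\langle\Phi_a|,\qquad S=\sum_{a\ne b}\frac{O_{ab}}{i(E_a-E_b)}|\Phi_a\rangle\langle\Phi_b| .$$

The operators $Q$ and $D$ have at most $C\nu$ terms, each with $F=C$. The operator $S$ has at most $C\nu^2$ terms, each with $F=C\nu^6$, so $\|S\|\le C\nu^8$. Equation (9) gives

$$|\langle Q\rangle_t-\langle Q\rangle_0|+|\langle D\rangle_t-\langle D\rangle_0|\le Ct\,(\epsilon'\nu^{16}+\epsilon^2\nu^2),\tag{10}$$

$$\Big|\frac d{dt}\langle S\rangle-\langle QOQ-D\rangle\Big|\le C\epsilon\nu^{23}.\tag{11}$$

Since $0\le Q\le1$, we also have $|\langle O\rangle-\langle QOQ\rangle|\le2\langle1-Q\rangle^{1/2}$. Integrating Eq. (11) over a window and using Eq. (10), we obtain

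$$\Big|\frac1\Delta\int_t^{t+\Delta}\!\langle O\rangle_s\,ds-\langle D\rangle_0\Big|\le\frac{C\nu^8}\Delta+C\epsilon\nu^{23}+\delta+2\sqrt{\langle1-Q\rangle_0+\delta},\tag{12}$$

where $\delta=C(t+\Delta)\epsilon\nu^{16}$.

For $t\le\epsilon^{-1}\lambda^{-33}$, the first three terms vanish as $\epsilon\to0$, uniformly in $O$. The number $\langle D\rangle_0$ is the same for the two evolutions. Subtracting them and using (iii) gives

$$\limsup_{\epsilon\to0}\mathcal D_\epsilon(\epsilon^{-1}\lambda^{-33})\le4\sqrt{C_0}/K .$$

Since $K$ is arbitrary, the first limit in Eq. (7) follows.

By (i), $Q\le1_{|x|\le r_*}$ with $r_*=6\nu/n$. Equation (10) thus gives a further statement that needs no time average: at every $t\le\epsilon^{-1}\lambda^{-33}$, the impurity lies within $r_*=O(\lambda^2)$ of the origin with probability tending to one.

### D. Failure beyond the lifetime

Let $T$ be the largest multiple of $\Delta$ not exceeding $\epsilon^{-1}\lambda^{10}$. For static scatterers, Eq. (10) with $\epsilon'=0$ gives $P_0(r_*,T)\ge1-C_0/K^2-o(1)$. For mobile ones, Eq. (6) gives

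$$P_\epsilon(r_*,T)\le C\lambda^2\big(\lambda^{-20/9}+\epsilon^{1/3}\big)\to0 .$$

The averages over $[0,T]$ of the observable $2\cdot1_{|x|\le r_*}-1$ therefore differ by at least $2-2C_0/K^2-o(1)$. The same must hold in at least one of the windows that make up $[0,T]$. Letting $K\to\infty$ proves the second limit in Eq. (7).

## V. Application to variational methods and the Anderson transition

Reference [5] used the infinite-mass limit to test variational polaron states. Our results supply tests at finite mass. For the one-dimensional ideal BEC, an accurate *Ansatz* must reproduce the Edwards plateau until the time (8) and must then leave it. A cloud radius that saturates forever contradicts Eq. (6).

In higher dimensions, set $T=\tau\sqrt{m_B/m_I}$ in Eq. (5). Then

$$\limsup_{\epsilon\to0}\,\limsup_{\Omega\to\infty}P_\epsilon(r,\tau/\epsilon)\le C\,r\,\tau^{-2/[3(d+2)]}.\tag{13}$$

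Suppose that the Edwards model retains a positive fraction of the wavepacket within a fixed radius for all times, as expected below a mobility edge. For interactions obeying Eq. (4), the polaron then departs from it at a finite value of $\tau$. The square-root limitation estimated in Ref. [11] from thermal motion is thus also present in an ideal bath at zero temperature, where the impurity itself sets the scatterers in motion.

## VI. Conclusion and outlook

We have extended the polaron–disorder mapping to finite boson mass, with errors controlled at any repulsive coupling and in the thermodynamic limit. For the one-dimensional contact model its lifetime is $\sqrt{m_B/m_I}$ up to logarithms, and localization is transient at every finite mass ratio.

Several questions remain. The logarithmic powers in Eq. (7) and the spreading exponents in Eq. (6) are not optimized, and Result 3 does not give a numerical lifetime for a specific mixture. For smooth interactions, and in particular for $d\ge2$, we have not closed the gap between the exponents $1/3$ and $1/2$. Condition (4) also excludes compactly supported potentials, and we have not treated the three-dimensional zero-range interaction. Finally, the proofs use an ideal bath. Repulsion between bosons gives the bath a pressure that can stabilize a self-trapped impurity [17], and it would be interesting to learn how this changes the dynamics beyond $\tau_\phi$.

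## Appendix A: Virial estimate

We prove Result 2, first for smooth $v$. We may take $\psi$ smooth, since the general case follows by approximation.

Define $R$ and $\sigma$ by

$$R^3=L(1+\epsilon^2L^d),\qquad\sigma=\frac RL=\frac{1+\epsilon^2L^d}{R^2}=\big(L^{-2}+\epsilon^2L^{d-2}\big)^{1/3}.$$

The claim is $P_\epsilon\le Cr\sqrt\sigma$. It is trivial for $\sigma>1$, so we assume $\sigma\le1$. This implies $1\le R\le L$.

*Number of nearby bosons.* Let $0\le\zeta\le1$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. The quantity $\mathcal N(t)=\langle\sum_i\zeta(y_i/2L)^2\rangle$ bounds the mean number of bosons in $|y|\le2L$. The continuity equation, Cauchy–Schwarz and Eq. (2) give

$$|\dot{\mathcal N}|\le C\epsilon^2L^{-1}\sqrt{\mathcal N}\,\mathcal P_\epsilon\le C\epsilon L^{-1}\sqrt{\mathcal N}.$$

Since $\mathcal N(0)\le CL^d$ and $\epsilon T/L=L^{d/2}$, it follows that

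$$\mathcal N(t)\le CL^d\qquad(0\le t\le T).\tag{A1}$$

*Truncated dilation.* Let $W$ be smooth, radial and convex, equal to $|x|^2/2$ for $|x|\le1$ and affine in $|x|$ for $|x|\ge2$. Define the vector field

$$w(x)=R\,(\nabla W)(x/R)\,\zeta(x/L),$$

which is supported in $|x|\le2L$, and extend it periodically. If $\Sigma$ denotes the symmetric part of its Jacobian, then

$$|w|\le CR,\qquad|\nabla^2\mathrm{div}\,w|\le CR^{-2},\qquad\Sigma\ge1_{|x|\le R}-C\sigma .\tag{A2}$$

Let $G$ be the sum of $\frac12(w\cdot p+p\cdot w)$ over the impurity and all bosons. Equations (2) and (A1) give $|\langle G\rangle|\le CR(1+L^{d/2}/\epsilon)$, and therefore

$$|\langle G\rangle_t|\le C\sigma T\qquad(0\le t\le T).\tag{A3}$$

For each particle,

$$i\big[p^2,\tfrac12(w\cdot p+p\cdot w)\big]=2\,p\cdot\Sigma\,p-\tfrac12\nabla^2\mathrm{div}\,w .$$

Each boson, and each of its periodic images, at position $y$ contributes

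$$-[w(x)-w(y)]\cdot\nabla v(x-y)$$

to $i[V,G]$. Integrating Eq. (A2) along the segment from $y$ to $x$ gives $[w(x)-w(y)]\cdot(x-y)\ge-C\sigma|x-y|^2$. Since $v$ is radial, Eq. (4) implies $i[V,G]\ge-C\sigma\kappa V$.

Let $\mathcal K=\|1_{|x|\le R}\nabla_x\Psi\|^2$ be the local kinetic energy of the impurity. Collecting terms and using Eqs. (2) and (A1),

$$\frac d{dt}\langle G\rangle\ge2\mathcal K-C\sigma-C\,\frac{1+\epsilon^2\mathcal N}{R^2}\ge2\mathcal K-C'\sigma .$$

Together with Eq. (A3), this yields

$$\frac1T\int_0^T\mathcal K\,dt\le C\sigma.\tag{A4}$$

*From kinetic energy to probability.* Any function on $[-s,s]$ obeys

$$|u(x_1)|^2\le\frac1{2s}\int|u|^2+2\int|u||u'| .$$

Apply this in the first coordinate of the cube $[-s,s]^d$, with $s=R/\sqrt d$. Integrate over $|x_1|\le r$, over the other coordinates of the cube, and over $Y$. The result is

$$\langle1_{|x|\le r}\rangle\le r/s+4r\sqrt{\mathcal K},$$

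which also holds trivially for $r>s$. Averaging over time and using Eq. (A4) and $R^{-2}\le\sigma$ proves Eq. (5).

*Contact interaction.* The Lorentzians $v_\alpha(x)=g\alpha/[\pi(x^2+\alpha^2)]$ satisfy Eq. (4) with $\kappa=2$, and all give the same $E$. At fixed $N$, $\Omega$ and $\epsilon$, their quadratic forms converge to the contact form in norm on the Sobolev space $H^1$ as $\alpha\to0$. The Hamiltonians then converge in the resolvent sense, and the states converge uniformly on bounded time intervals. The constant in Eq. (5) is independent of $\alpha$, so the bound passes to the limit.

## Appendix B: Localized modes of the RKPM

We construct the cutoffs and prove (i)–(iii). The tools are standard in one-dimensional localization theory: Prüfer variables, an operator contraction in the spirit of Furstenberg and of Kunz and Souillard [18,19], and spectral averaging over a scatterer spacing, as used for Poisson potentials by Stolz [20]. We give the derivation in full because we also need control of derivatives with respect to $Y$.

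### 1. Phases and amplitudes

Label the nearest bosons $y_{-\nu}\le\dots\le y_{-1}<0<y_1\le\dots\le y_\nu$. Let $\ell_j=y_j-y_{j-1}$, with $y_0=0$, be the gaps on the right, and define $\ell_{-j}$ on the left by reflection.

We solve $hu=k^2u$ inward from the right wall. In terms of the distance $s$ from that wall, write $u=r\sin\theta$ and $\partial_su=kr\cos\theta$, starting from $\theta=0$ and $r=1$. In gap $j$ the amplitude has a constant value $r_j$, and the phase grows from its entry value $\vartheta_j$ by $k\ell_j$. At a scatterer, $r\to J(\theta)r$ and $\theta\to f(\theta)$, where

$$J\,(\cos f,\sin f)=(\cos\theta+\beta\sin\theta,\ \sin\theta),\qquad\beta=g/k .$$

We choose the continuous branch of $f$ that fixes multiples of $\pi$. From $\cot f=\cot\theta+\beta$ we get

$$f(\theta)\le\theta,\qquad f'=J^{-2},\qquad\partial_\beta f=-\sin^2f,\qquad J^{\pm1}\le1+\beta.\tag{B1}$$

A small phase change in gap $j$ therefore reaches gap $l\le j$ multiplied by $(r_j/r_l)^2$. The left side is treated in the same way.

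Let $\Theta(k)$ be the sum of the two phases at the origin. The Wronskian of the two solutions is proportional to $\sin\Theta$. Moreover $0<\Theta\le k|I|$, and

$$\partial_k\Theta=\sum_{\rm sides}\sum_{j=1}^{\nu}\frac{r_j^2}{r_1^2}\Big(\ell_j+\frac g{k^2}\sin^2\vartheta_j\Big)\ge\ell_1+\ell_{-1}.\tag{B2}$$

Thus $E_a=k_a^2$, where $\Theta(k_a)=a\pi$ for $a=1,2,\dots$, and $a\le k_a|I|/\pi$.

Let $u_a$ be the eigenfunction with unit amplitude at the origin. In gap $j$ on the right,

$$u_a(x)=(r_j/r_1)\sin[\vartheta_j+k_a(y_j-x)].\tag{B3}$$

On the left it is the mirror expression multiplied by $(-1)^{a+1}$. Write $\phi_a=\sqrt{Z_a}\,u_a$. At $k=k_a$, Eq. (B2) equals $\|u_a\|^2+q_Y(u_a,u_a)/k_a^2$, so

$$\partial_k\Theta(k_a)=2/Z_a.\tag{B4}$$

### 2. Cutoffs and their derivatives

Define

$$\Lambda(k)=\max_{\rm sides}\ \max_{l\le j}\frac{r_j}{r_l},\qquad\Gamma(k)=\min_{\rm sides}\ln r_1 .$$

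A large $\Gamma$ means that both solutions grow strongly toward the origin. A moderate $\Lambda$ means that neither drops much along the way.

Let $\eta(s)$ equal $1$ for $s\le1$ and $0$ for $s\ge2$, and be linear in between. We set

$$\begin{aligned}\chi_a={}&\eta\Big(\frac1{\nu\ell_1}\Big)\,\eta\Big(\frac1{\nu\ell_{-1}}\Big)\,\eta\Big(\frac{n|I|}{3\nu}\Big)\,\eta\Big(\frac{k_a}K\Big)\,\eta\Big(\frac1{Kk_a}\Big)\\&\times\eta\Big(\frac{\Lambda(k_a)}{\nu^2}\Big)\,\eta\big(2\sqrt\nu+2-\Gamma(k_a)\big).\end{aligned}\tag{B5}$$

If one half of the ring holds fewer than $\nu$ bosons, we set $\chi_a=0$. For $\Omega>12\nu/n$, the first three factors remove the discontinuities that arise when a boson crosses the origin or its antipode. Crossings between bosons are harmless, since ordered positions are Lipschitz functions of $Y$.

For $|I|\le C\nu$ and $k$ in a fixed compact subset of $(0,\infty)$, Eq. (B1) shows that every phase at a scatterer or at the origin satisfies

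$$|\partial_{\ell_j}\theta|\le C\Lambda^2,\qquad|\partial_k\theta|\le C\nu\Lambda^2.\tag{B6}$$

Each $\ln r_l$ is a sum of at most $\nu$ terms $\ln J$, whose derivatives in $\theta$ and $\beta$ are bounded. The partial derivatives of $\ln r_l$, $\ln\Lambda$ and $\Gamma$ are therefore at most $C\nu^2\Lambda^2$. In particular,

$$|\partial_k\Lambda^{-2}|\le C\nu^2.\tag{B7}$$

Now suppose $\chi_a\ne0$. Then $\Lambda(k_a)\le2\nu^2$, $\Gamma(k_a)\ge2\sqrt\nu$ and $\partial_k\Theta\ge1/\nu$. By Eq. (B4), $Z_a\le2\nu$.

*Boundary values.* At either wall, $|\phi_a'|=k_a\sqrt{Z_a}/r_1\le C\nu^{1/2}e^{-2\sqrt\nu}$.

*Level spacing.* By Eq. (B7), $\Lambda^2\le8\nu^4$ for $|k-k_a|\le c\nu^{-6}$, if $c$ is a small constant. In this range $\partial_k\Theta\le C\nu^5$, so $\Theta$ changes by less than $\pi$. The range therefore contains no other $k_b$.

*Level velocity.* Implicit differentiation gives $|\partial_{\ell_j}k_a|=|\partial_{\ell_j}\Theta|/\partial_k\Theta\le C\nu^5$. Moving one boson changes at most two gaps. This completes the proof of (i).

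*Mode velocity.* We now include the dependence of $k_a$ on $\ell_j$. The total derivatives of the phases are at most $C\nu^{10}$. Those of $\ln r_l$, $\ln\Lambda$, $\Gamma$ and $\chi_a$ are at most $C\nu^{11}$. At fixed $x$, the function (B3) varies continuously when a scatterer or a wall passes through $x$, and otherwise its derivative is at most $C\Lambda\nu^{11}\le C\nu^{13}$. Hence

$$\|\partial_{\ell_j}\phi_a\|\le\sqrt{Z_a}\,\|\partial_{\ell_j}u_a\|\le C\sqrt{Z_a|I|}\,\nu^{13}\le C\nu^{14},$$

which proves (ii).

### 3. Growth of the solutions

At fixed $\nu$ and for $\Omega\to\infty$, the $2\nu$ gaps in the BEC converge in distribution to independent exponential variables of mean $1/n$. Since $\langle\psi|Q|\psi\rangle$ is a bounded continuous function of the gaps, we may prove (iii) with this limiting law. We denote its average by $\mathbb E$.

Fix $k\in[1/K,K]$. On $\pi$-periodic functions define

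$$(\mathcal RF)(\theta)=\int_0^\infty ne^{-n\ell}F(\theta+k\ell)\,d\ell,\qquad(UF)(\theta)=\frac{F(f(\theta))}{J(\theta)} .$$

Independence of the gaps gives $\mathbb E[r_j/r_l\,|\,\vartheta_j]=[(\mathcal RU)^{j-l}1](\vartheta_j)$.

The operator $U$ is unitary on $L^2$, because $f'=J^{-2}$. The operator $\mathcal R$ multiplies $e^{2ip\theta}$, $p\in\mathbb Z$, by $n/(n-2ipk)$. It is thus a compact contraction, it is bounded from $L^2$ to $L^\infty$, and it preserves the norm of constant functions only.

By compactness, the norm of $\mathcal RU\mathcal R$ is attained. If that norm were $1$, both a maximizer $F$ and $UF$ would be constant, which is impossible since $J$ is not constant. Furthermore, $\mathcal RU\mathcal R$ is norm continuous in $k$, because $\mathcal R$ is compact and norm continuous and $U$ is strongly continuous. Hence $\|\mathcal RU\mathcal R\|\le\gamma^2<1$ uniformly on $[1/K,K]$.

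Using $(\mathcal RU)^2=(\mathcal RU\mathcal R)U$, and the $L^\infty$ bound for the leftmost $\mathcal R$, we find $\mathbb E[r_j/r_l]\le C\gamma^{j-l}$.

Call $k$ *irregular* if $\Lambda(k)>\nu^2$ or $\Gamma(k)<2\sqrt\nu+1$. Since $r_\nu=1$, Markov's inequality and a union bound give

$$\mathrm{Prob}(k\text{ irregular})\le\frac C{\nu^2}\sum_{l\le j}\gamma^{j-l}+C\gamma^\nu e^{2\sqrt\nu}\le\frac{C'}\nu.\tag{B8}$$

### 4. Weight of the discarded modes

Equation (B8) concerns a fixed $k$, whereas the $k_a$ are random. To connect the two, we average over $\ell_1$, on which $\Lambda(k)$ and $\Gamma(k)$ do not depend.

Since $\partial_{\ell_1}\Theta=k$, Eq. (B4) gives $\partial_{\ell_1}k_a=-k_aZ_a/2$. For given $k$, the values of $\ell_1$ at which $k^2$ is an eigenvalue are spaced by $\pi/k$. Changing variables from $\ell_1$ to $k_a$ therefore shows that, for any $F\ge0$ independent of $\ell_1$,

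$$\int_0^\infty d\ell_1\,ne^{-n\ell_1}\sum_aZ_aF(k_a)\le\int_0^\infty\frac{2n\,F(k)\,dk}{k\,(1-e^{-n\pi/k})}.$$

Take for $F$ the indicator of the irregular points in $[1/K,K]$, and average over the other gaps. Equation (B8) gives

$$\mathbb E\sum_{\substack{k_a\in[1/K,K]\\ \text{irregular}}}Z_a\le C/\nu.\tag{B9}$$

Let $\psi$ be supported in $[-x_0,x_0]$, and fix an integer $N_0<\nu$. Consider the event that the first three factors of Eq. (B5) equal $1$ and that $[-x_0,x_0]$ contains at most $N_0$ bosons. Its complement has probability at most $2nx_0/N_0+o(1)$ as $\nu\to\infty$.

On this event $\psi$ is supported in $I$. The overlaps $c_a=\langle\phi_a|\psi\rangle$ then satisfy $\sum_a|c_a|^2=1$, and

$$\langle\psi|1-Q|\psi\rangle=\sum_a(1-\chi_a^2)|c_a|^2 .$$

Only three groups of modes contribute.

*High momenta.* The modes with $k_a>K$ have total weight at most $q_Y(\psi,\psi)/K^2$. The average of this is at most $E/K^2$.

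*Low momenta.* For $|x|\le x_0$, any function obeys $|u(x)|\le|u(y_1)|+\sqrt{x_0+\ell_1}\,\|u'\|$. Hence

$$|\langle\psi|u\rangle|^2\le2x_0\,(g^{-1}+x_0+\ell_1)\,q_Y(u,u).$$

Maximizing over $u$ gives $\sum_a|c_a|^2/E_a\le2x_0(g^{-1}+x_0+\ell_1)$. The modes with $k_a<1/K$ thus have average weight at most $2x_0(g^{-1}+x_0+n^{-1})/K^2$.

*Irregular intermediate momenta.* For $k_a\geq1/K$, Eqs. (B1) and (B3) give $|u_a|\le(1+gK)^{N_0}$ on the support of $\psi$. Therefore $|c_a|^2\le2x_0(1+gK)^{2N_0}Z_a$. By Eq. (B9), the average weight of these modes vanishes as $\nu\to\infty$.

Taking first $\nu\to\infty$ and then $N_0\to\infty$ proves (iii), with $C_0=E+2x_0(g^{-1}+x_0+n^{-1})$.
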